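\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A higher rank Gukov--Manolescu series for every knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Park's conjecture on the existence of the series $F_K^\g$ for every knot $K$ and every semisimple Lie algebra $\g$. The series has integer coefficients, satisfies every recursion of the colored invariants, and agrees with the truncated Borel sum of the Melvin--Morton--Rozansky expansion up to exponentially small errors. For $\fsl_3$ and positive braid knots it is the series of Gruen and San Mart\'in Su\'arez. The main step shows that the coefficients of the expansion span a free module of finite rank over $\Z[q^{\pm1}]$ with the cyclotomic polynomials inverted. This module is canonical. The series itself depends, in general, on a choice of finitely many power series in $q$.
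\end{abstract}
\maketitle

\section{Introduction}

The $q$-series $\hat Z$ of Gukov, Pei, Putrov and Vafa \cite{GPPV} have integer coefficients, which suggests that they are Euler characteristics of a homology theory of 3-manifolds. Gukov and Manolescu \cite{GM} proposed an analogous series $F_K$ for a knot complement. They predicted that it resums the Melvin--Morton--Rozansky expansion \cite{MM,BNG,Roz} of the colored Jones polynomials and obeys the same recursion. Park \cite{Park20} extended this prediction to all root systems.

Let $\g$ be a complex semisimple Lie algebra with root lattice $Q$ and Weyl vector $\rho$. Write $J_K(\lambda;q)$ for the invariant of the zero-framed knot $K\subset S^3$ colored by the irreducible module of highest weight $\lambda-\rho$, normalized to be $1$ on the unknot. With $x^\beta=e^{h(\lambda,\beta)}$, its perturbative expansion is
\begin{equation}\label{eq:MMR}
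J_K(\lambda;e^h)=\sum_{j\ge0}\frac{P_j(K;x)}{\Delta_\g(x)^{2j+1}}\frac{h^j}{j!},
\qquad \Delta_\g(x)=\prod_{\alpha>0}\Delta_K(x^\alpha).
\end{equation}
Here $\Delta_K$ is the Alexander polynomial, the $P_j$ are Laurent polynomials with rational coefficients, and $P_0=1$. Expanding each term in the variables $x^{-\alpha_i}$, with $\alpha_i$ the simple roots, gives a formal series
\[
Z_K^\g(x,h)=\sum_{\beta\in Q}c_\beta(h)\,x^\beta,\qquad c_\beta\in\Q[[h]].
\]

\begin{conjecture}[Conjecture 3.2 in \cite{Park20}]\label{conj}
For every $K$ and $\g$ there is a series $F_K^\g=\sum_\beta f_\beta(q)x^\beta$, with $f_\beta\in\Z((q))$, whose asymptotic expansion as $q=e^h\to1$ is $Z_K^\g$ and which is annihilated by the higher rank quantum $A$-polynomials of $K$.\footnote{Park uses an unreduced, Weyl-antisymmetric normalization, which we recover in Section \ref{sec:comparison}. He also writes the $P_j$ with integer coefficients. That is a statement about \eqref{eq:MMR} alone, which we neither use nor prove.}
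\end{conjecture}

For $\fsl_2$, Park constructed $F_K$ for positive braid knots \cite{ParkLarge}, and then for homogeneous braid knots and other knots admitting an inverted state sum \cite{Park21}. Recent work relates these series to fiberedness \cite{OSSS} and to counts of flow loops \cite{Park26,KH}. In higher rank, Park treated torus knots \cite{Park20} and Gruen treated symmetric colors of $\fsl_N$ \cite{Gruen}. Gruen and San Mart\'in Su\'arez \cite[Theorem 1.1]{GS} then obtained the full series $F_K^{\fsl_3}$ of a positive braid knot as a quantum trace.

These constructions give coefficients that are Laurent polynomials in $q$. Setting $q=1$ shows that this forces $\Delta_K$ to be monic, so it is impossible for a general knot. Our main result removes the restrictions on both the knot and the Lie algebra. Put
\[
\Lambda=\Z[q^{\pm1}]\bigl[(1-q^n)^{-1}:n\ge1\bigr].
\]
We regard $\Lambda$ as a subring of $\Z((q))$ and, through $q=e^h$, of $\Q((h))$.

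\begin{theorem}[$F_K$ for all $K$ and $\g$]\label{thm:main}
Let $K$ be any knot in $S^3$ and $\g$ any complex semisimple Lie algebra. There is a series
\[
F_K^\g(x,q)=\sum_{\beta\in Q}f_\beta(q)\,x^\beta,
\]
with every $f_\beta\in\Z((q))$ convergent for $0<|q|<1$, that has the following properties.
\begin{enumerate}
\item Each $f_\beta(e^h)$ has the Gevrey asymptotic expansion $c_\beta(h)$ as $h\to0$ in every sector $|\arg(-h)|\le\vartheta<\pi/2$. Equivalently, it differs from the truncated Borel sum of $c_\beta$ by an exponentially small function. In particular, coefficientwise,
\[
\lim_{q\to1^-}F_K^\g(x,q)=\prod_{\alpha>0}\frac1{\Delta_K(x^\alpha)}.
\]
\item A $q$-difference operator over $\Q(q)$ annihilates $F_K^\g$ if and only if it annihilates $J_K$.
\item $F_K^\g=\sum_{k=1}^d\Phi_k(q)\,G_k(x,q)$ for finitely many $\Phi_k\in\Z[[q]]$ and series $G_k$ with coefficients in $\Lambda$.
\item If every $c_\beta$ lies in $\Lambda$, then $f_\beta=c_\beta$ for all $\beta$. In particular, for $\fsl_3$ and a positive braid knot, $F_K^\g$ is the series of \cite{GS}.
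\end{enumerate}
Thus Conjecture \ref{conj} holds.
\end{theorem}

One cannot resum the $c_\beta$ one at a time, because the recursions impose infinitely many linear relations among them. Nor is it enough to know that they span a finite-dimensional space over $\Q(q)$, which follows from holonomicity \cite{Sab}. Solving a recursion introduces denominators, and these could destroy both integrality and convergence. The next theorem controls them.

\begin{theorem}\label{thm:finite}
For every $K$ and $\g$, the module $\M_K^\g=\sum_{\beta\in Q}\Lambda\,c_\beta(h)\subset\Q((h))$ is free of finite rank over $\Lambda$.
\end{theorem}

To prove it we show that the recursions of $J_K$ have cyclotomic leading parts in every real direction. This is a quantum, higher rank counterpart of the fact that the edge polynomials of the $A$-polynomial are cyclotomic \cite{CCGLS}. The argument borrows from the theory of $b$-functions \cite{Kas} and from the use of real directions in finiteness questions \cite{BS}. Related finiteness results for $\fsl_2$ skein modules are in \cite{BD}.

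The module $\M_K^\g$ and its rank $d$ are knot invariants. The series $F_K^\g$ requires in addition a resummation $\Phi_k$ of each element of a basis, which we obtain by rounding. Once these choices are fixed for each module, $F_K^\g$ depends only on the knot. Outside case (4) we do not claim that our choice is a preferred one, and we give no state sum for it. The conditions in Conjecture \ref{conj} never determine the series uniquely (Section \ref{sec:remarks}).

The other departures from \cite{GS} are necessary. For $5_2$ we show that infinite $q$-series must occur and that classical Borel summation cannot produce them. Solovyev \cite[Appendix D.1.7]{Sol} has shown that the exponents of $x$ need not be bounded on one side.

\subsection*{Paper outline}
Section \ref{sec:pre} recalls the quantum invariants and their perturbative expansion. Section \ref{sec:construction} develops cyclotomic recursions and proves both theorems. Section \ref{sec:examples} works out the knot $5_2$ and compares normalizations. Section \ref{sec:remarks} treats symmetric colors and the remaining ambiguity.

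\subsection*{Conventions}
The form $(\cdot,\cdot)$ gives the short roots of each simple factor squared length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. We identify the weight lattice $P$ with $\Z^r$ by $\mu=\sum\mu_i\omega_i$. Fix $D\geq 1$ with $D(\mu,\nu)\in2\Z$ for all $\mu,\nu\in P$, and set
\[
v=q^{1/D},\qquad \Lambda_v=\Lambda[v]=\Z[v^{\pm1}]\bigl[(1-v^n)^{-1}:n\ge1\bigr].
\]
The ring $\Lambda_v$ is Noetherian and finite over $\Lambda$. We write $(a;q)_m=\prod_{s=0}^{m-1}(1-aq^s)$, and $\qb at_i$ for the symmetric Gaussian binomial in $q_i^{1/2}$, defined for $a\in\Z$ and $t\ge0$. Divided powers with negative exponent, and $\qb at_i$ with $t<0$, are zero. The letter $C$ denotes constants that may change from line to line.

\section{Prerequisites}\label{sec:pre}

\subsection{Representations of \texorpdfstring{$U_q(\g)$}{Uq(g)}}

We use finite-dimensional modules of type 1. The formulas below are from \cite[Chapters 7 and 8]{Jan} and \cite[4.1, 5.2, 23.1]{Lus}, whose quantum parameter is our $q^{1/2}$. Let $\eta$ be a vector of weight $\mu$. The operators $E_i$ and $F_j$ commute for $i\ne j$, and
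\begin{equation}\label{eq:EF}
E_i^{(a)}F_i^{(b)}\eta=\sum_{t\ge0}\qb{a-b+\mu_i}{t}_iF_i^{(b-t)}E_i^{(a-t)}\eta.
\end{equation}
Lusztig's symmetries are
\begin{equation}\label{eq:T}
\begin{aligned}
T_i\,\eta&=\sum_{-a+b-c=\mu_i}(-1)^bq_i^{(b-ac)/2}E_i^{(a)}F_i^{(b)}E_i^{(c)}\eta,\\
T_i^{-1}\eta&=\sum_{a-b+c=\mu_i}(-1)^bq_i^{(ac-b)/2}F_i^{(a)}E_i^{(b)}F_i^{(c)}\eta.
\end{aligned}
\end{equation}
The rank one quasi-$R$-matrices are
\begin{equation}\label{eq:Theta}
\Theta_i=\sum_{a\ge0}q_i^{-a^2/2}(q_i;q_i)_a\,F_i^{(a)}\otimes E_i^{(a)},\quad
\Theta_i^{-1}=\sum_{a\ge0}(-1)^aq_i^{-a/2}(q_i;q_i)_a\,F_i^{(a)}\otimes E_i^{(a)}.
\end{equation}
Choose a reduced word $i_1,\dots,i_l$ for the longest element of the Weyl group $W$, and put $T^{[k]}=T_{i_1}\cdots T_{i_{k-1}}$. The quasi-$R$-matrix $\Theta$ is an ordered product of the $l$ operators
\begin{equation}\label{eq:factor}
(T^{[k]}\otimes T^{[k]})\,\Theta_{i_k}\,(T^{[k]}\otimes T^{[k]})^{-1}.
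\end{equation}
Up to inversion, the braiding is the composite of the flip, of multiplication by $q^{-(\mu,\nu)/2}$ on vectors of weights $\mu,\nu$, and of $\Theta$.

\subsection{Quantum knot invariants}

Let $V$ be the irreducible module of highest weight $\lambda-\rho$, where all $\lambda_i\ge1$, and let $K$ be the closure of a braid on $n$ strands. Take the quantum trace of the braid over the last $n-1$ factors of $V^{\otimes n}$. This is the ordinary partial trace after inserting $K_{2\rho}^{\pm1}$ in those factors, and it is a scalar operator on $V$. Multiplying the scalar by a power of the twist $q^{((\lambda,\lambda)-(\rho,\rho))/2}$, determined by the writhe, gives $J_K(\lambda;q)$. It lies in $\Q(q)$ by \cite{Le}. We extend $J_K$ by zero to a function on $\Z^r$.

The expansion \eqref{eq:MMR} was conjectured for general $\g$ by Rozansky \cite{Roz2}. We use the following result of Garoufalidis \cite[Theorem 1]{Beads}, which rests on \cite{GK}. There are $W$-invariant rational functions $R_j$, with $R_0=1/\Delta_\g$, such that
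\[
J_K(\lambda;e^h)=\sum_{j\ge0}R_j(x)\,h^j\Big|_{x^\beta=e^{h(\lambda,\beta)}}\quad\text{in }\Q[[h]].
\]
Moreover, $R_j/R_0$ is a rational combination of the Lie algebra weights of trivalent graphs with $2j$ vertices. Each edge carries an element of $\Delta_K(t)^{-1}\Z[t^{\pm1}]$, evaluated at $t=\operatorname{Ad}x$.

The exponent $2j+1$ follows by a count of edges. In a basis adapted to the root decomposition, each half-edge is labeled by a root or by $0$, and the labels at a vertex sum to zero. So at most two half-edges at a vertex, and at most $2j$ edges in all, are labeled $\pm\alpha$ for a given $\alpha$. Since $\Delta_K(1)=1$ and $\Delta_K(t)=\Delta_K(t^{-1})$, the product $\Delta_\g^{2j+1}R_j$ is a Laurent polynomial.

\subsection{Recursions}

Let $\A_n$ be the algebra over $\Lambda_v$ generated by $X_i^{\pm1},Y_i^{\pm1}$ for $1\le i\le n$. The relations are $Y_iX_i=vX_iY_i$, with all other pairs commuting. It acts on functions on $\Z^n$ by
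\[
(X_if)(m)=v^{m_i}f(m),\qquad (Y_if)(m)=f(m_1,\dots,m_i+1,\dots,m_n).
\]
It also acts on two-sided formal series in $\xi_1,\dots,\xi_n$, where $X_i$ multiplies by $\xi_i$ and $Y_i$ replaces $\xi_i$ by $v\xi_i$. We regard $Z_K^\g$ as such a series, with coefficients in $\Q((h))$, through $x^{\alpha_i}=\xi_i^{D(\alpha_i,\alpha_i)/2}$.

The operators in Theorem \ref{thm:main}(2) are the $\Q(q)$-combinations of the monomials $x^\beta Y^\mu$ with $\beta\in Q$ and $\mu\in P$. Such an operator is said to annihilate $J_K$ if it does so wherever all $\lambda_i$ are sufficiently large. These are the quantum $A$-polynomials of Conjecture \ref{conj}.

\begin{lemma}\label{lem:transfer}
An operator $A\in\Q(v)\otimes_{\Lambda_v}\A_r$ annihilates $J_K(\lambda)$ for all sufficiently large $\lambda_i$ if and only if $AZ_K^\g=0$. The same holds if the $R_j$ are expanded in another Weyl chamber.
\end{lemma}

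\begin{proof}
Clear denominators and put $v=e^{h/D}$. Then $Y_i=\exp(\frac hD\xi_i\partial_{\xi_i})$, and $A\sum R_jh^j=\sum S_jh^j$ with $S_j\in\Q[\xi^{\pm1},\Delta_\g^{-1}]$. Substituting $\xi_i=e^{h\lambda_i/D}$ gives $(AJ_K)(\lambda)$ when the $\lambda_i$ are large. The coefficient of $h^m$ is then a polynomial in $\lambda$. Its homogeneous part of degree $m-j$ is the corresponding part of the Taylor series of $S_j(e^{\lambda/D})$. Hence $AJ_K$ vanishes for large $\lambda_i$ exactly when all $S_j$ vanish. Expansion in a chamber is injective and commutes with $\xi_i$ and $\xi_i\partial_{\xi_i}$, so this is equivalent to $AZ_K^\g=0$.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{Cyclotomic recursions}

Let $L=\Z^n\times\Z^n$. For $a=(j,k)\in L$ write $z^a=X^jY^k$. Then
\[
z^az^{a'}=v^{\langle a,a'\rangle}z^{a'}z^a,\qquad\langle(j,k),(j',k')\rangle=k\cdot j'-j\cdot k'.
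\]
A vector $w\in L\otimes\R$ gives $z^a$ the degree $\langle w,a\rangle$. Let $\A^{w>c}$ be the span of the monomials of degree greater than $c$. Let $L_w$ be the set of lattice points in the smallest rational subspace that contains $w$.

Let $\B\subset\Lambda_v[T]$ be the set of finite products, possibly empty, of polynomials $T^k-v^l$ with $k\ge1$ and $l\in\Z$. We use two facts.
\begin{itemize}
\item[(B1)] If $b\in\B$, then $b(0)$ is a unit, and $b(v^m)$ is a unit for all but finitely many $m\in\Z$. For $k\ge1$, the polynomial $b(v^mT^k)$ is a unit times an element of $\B$.
\item[(B2)] If $b_1,b_2\in\B$, there is $b\in\B$ such that $b(ST)$ lies in the ideal $(b_1(S),b_2(T))$ of $\Lambda_v[S,T]$.
\end{itemize}
For (B2), note that $(ST)^{kk'}-v^{lk'+l'k}$ lies in $(S^k-v^l,T^{k'}-v^{l'})$, and multiply over all pairs of factors.

\begin{definition}
An element $f$ of an $\A_n$-module is \emph{cyclotomic} if, for every $w\in L\otimes\R$ and every $u\in L_w$ with $\langle w,u\rangle\ge0$, there is $b\in\B$ such that
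\begin{equation}\label{eq:cyc}
b(z^u)f\in\A^{w>0}f.
\end{equation}
\end{definition}

For $u=0$ the condition holds with $b=T-1$. The property depends only on the annihilator of $f$, and it persists when the annihilator grows. It is unchanged by automorphisms of $\A_n$ that act on monomials, up to powers of $v$, through a symplectic automorphism of $L$.

The first lemma turns a system of relations into a relation for a single element.

\begin{lemma}\label{lem:system}
Let $w\in L\otimes\R$ and $u\in L$ satisfy $\langle w,u\rangle\ge0$. Let $f_1,\dots,f_s$ be elements of an $\A_n$-module. Suppose that there are $\psi_i\in\R$ and $b_i\in\B$ with
\[
b_i(z^u)f_i\in\sum_j\A^{w>\psi_i-\psi_j}f_j\qquad(1\le i\le s).
\]
Then every $f\in\sum_i\A_nf_i$ satisfies \eqref{eq:cyc} for some $b\in\B$. In particular, the cyclotomic elements of a module form a submodule.
\end{lemma}

\begin{proof}
Let $\mathcal F^c$ be the span of the elements $z^af_j$ with $\langle w,a\rangle+\psi_j\ge c$. It is stable under $z^u$. Choose $\epsilon>0$ with $b_i(z^u)f_i\in\mathcal F^{\psi_i+\epsilon}$ for all $i$. We have
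\begin{equation}\label{eq:shift}
b_i\bigl(v^{-\langle u,a\rangle}z^u\bigr)\,z^a=z^a\,b_i(z^u).
\end{equation}
Taking products of such polynomials, we see that each element of $\mathcal F^c$ is sent into $\mathcal F^{c+\epsilon}$ by $b(z^u)$ for some $b\in\B$. By iteration, each element of $\sum\A_nf_i$ can be sent into $\mathcal F^c$ for any $c$. Put $f_0=f$. We obtain $b\in\B$ and $A_{ij}\in\A^{w>0}$ with
\[
b(z^u)f_i=\sum_jA_{ij}f_j\qquad(0\le i\le s).
\]

Let $z^{a_1},\dots,z^{a_p}$ be the monomials occurring in the $A_{ij}$. Let $S$ be the subalgebra generated by these and $z^u$, and let $I\subset S$ be the ideal generated by $z^{a_1},\dots,z^{a_p}$. Then $I\subset\A^{w>0}$. Set $M=\sum_{i=0}^sSf_i$. By \eqref{eq:shift} again, each element of $I^kM$ is sent into $I^{k+1}M$ by some $b'(z^u)$ with $b'\in\B$. So for every $k$ there is $b'\in\B$ with $b'(z^u)f\in Sf\cap I^kM$.

The Rees algebra $\bigoplus_k I^kt^k$ is generated over $\Lambda_v$ by finitely many elements that commute up to powers of $v$. It is therefore Noetherian, by the Hilbert basis theorem for skew polynomial rings. Hence the submodule $\bigoplus_k(Sf\cap I^kM)t^k$ of $\bigoplus_k I^kMt^k$ is finitely generated. This gives $Sf\cap I^kM\subset If$ for large $k$, which proves \eqref{eq:cyc}. For the last assertion take all $\psi_i=0$.
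\end{proof}

The next lemma eliminates one variable. It covers summation, restriction and the extraction of a constant term.

\begin{lemma}\label{lem:reduction}
Let $f$ be a cyclotomic element of an $\A_n$-module. Let $\pi$ be an $\A_{n-1}$-linear map defined on $\A_nf$ that satisfies $\pi\circ Y_n=\pi$ or $\pi\circ X_n=\pi$. Then $\pi(\A_nf)$ is a finitely generated $\A_{n-1}$-module, and all its elements are cyclotomic.
\end{lemma}

\begin{proof}
Write $X=X_n$ and $Y=Y_n$. The automorphism $X\mapsto Y$, $Y\mapsto X^{-1}$ allows us to assume $\pi\circ Y=\pi$. Let $L'\subset L$ be the lattice of $\A_{n-1}$, and define $\mathbf y\in L$ by $z^{\mathbf y}=Y$. Put $g_m=\pi(X^mf)$ for $m\in\Z$. For $a\in L'$,
\begin{equation}\label{eq:pi}
\pi\bigl(X^m\cdot z^aX^jY^kf\bigr)=v^{-k(m+j)}z^ag_{m+j},
\end{equation}
so the $g_m$ generate $\pi(\A_nf)$. For $w\in L'\otimes\R$ and $t\in\R$, the $(w+t\mathbf y)$-degree of $z^aX^jY^k$ is $\langle w,a\rangle+tj$.

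\emph{Finite generation.} Take \eqref{eq:cyc} in the directions $\pm\mathbf y$, with $u=\mathbf y$, multiply by $X^m$, and apply $\pi$. The left side becomes $b(v^{-m})g_m$, and $b(v^{-m})$ is a unit for large $|m|$. We obtain finite sets $\Sigma_\pm\subset L'\times\Z$, with $\pm j>0$ for $(a,j)\in\Sigma_\pm$, and an integer $m_0\geq1$ such that
\begin{equation}\label{eq:ends}
g_m\in\sum_{(a,j)\in\Sigma_\pm}\Lambda_v\,z^ag_{m+j}\qquad(|m|\ge m_0).
\end{equation}
Enlarge $m_0$ so that $|j|\le m_0$ on $\Sigma_\pm$. Use $\Sigma_+$ when $m\le-m_0$ and $\Sigma_-$ when $m\ge m_0$. In both cases $|m+j|<|m|$, so the $g_m$ with $|m|<m_0$ generate.

\emph{The cyclotomic property.} Fix $w\in L'\otimes\R$ and $u\in L'_w$ with $\langle w,u\rangle\ge0$. For $t\in\R$, the smallest rational subspace containing $w+t\mathbf y$ projects onto a rational subspace containing $w$. It therefore contains a lattice vector $u_t=ku+l\mathbf y$ with $k\ge1$, and
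$\langle w+t\mathbf y,u_t\rangle=k\langle w,u\rangle\ge0$.

Take \eqref{eq:cyc} for $w+t\mathbf y$ and $u_t$, and apply \eqref{eq:pi} and (B1). This gives a finite set $\Sigma_t\subset L'\times\Z$, on which $\langle w,a\rangle+tj>0$, with the following property. For every $m\in\Z$ there is $b\in\B$ such that
\begin{equation}\label{eq:middle}
b(z^u)g_m\in\sum_{(a,j)\in\Sigma_t}\Lambda_v\,z^ag_{m+j}.
\end{equation}

Choose $t_0>0$ with $\langle w,a\rangle+t_0|j|\ge1$ on $\Sigma_\pm$. The inequalities on each $\Sigma_t$ are open conditions on $t$. By compactness there are $\epsilon\in(0,1]$ and finitely many of these sets such that, for every $t\in[-t_0,t_0]$, one of them satisfies $\langle w,a\rangle+tj\ge\epsilon$ throughout. Let $j_0$ bound $|j|$ on these sets and on $\Sigma_\pm$. Choose $\kappa>0$ with $\kappa j_0^2<\epsilon$ and $2\kappa m_0\le t_0$, and put
\[
\psi_m=-\kappa m^2,\qquad t_m=-2\kappa m.
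\]

We assign a relation to each $m$. If $|t_m|\le t_0$, use \eqref{eq:middle} with the set chosen for $t=t_m$. If $\pm t_m>t_0$, then $\mp m>m_0$, and we use \eqref{eq:ends} with $\Sigma_\pm$ and $b=1$. Every pair $(a,j)$ in the relation assigned to $m$ satisfies
\[
\langle w,a\rangle+\psi_{m+j}-\psi_m=\langle w,a\rangle+t_mj-\kappa j^2\ge\epsilon-\kappa j_0^2>0.
\]
Let $m_1=t_0/(2\kappa)+j_0$. The relations assigned to the indices $|m|\le m_1$ involve only indices $|m+j|\le m_1$, because $|m+j|<|m|$ whenever $|t_m|>t_0$. These $g_m$ generate $\pi(\A_nf)$, so Lemma \ref{lem:system} completes the proof.
\end{proof}

\begin{proposition}\label{prop:span}
The coefficients of a cyclotomic series in $\xi_1,\dots,\xi_n$ span a finitely generated $\Lambda_v$-module.
\end{proposition}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Let $f$ be the series and let $\pi$ extract the coefficient of $\xi_n^0$, so that $\pi\circ Y_n=\pi$. By Lemma \ref{lem:reduction}, $\pi(\A_nf)$ is generated by finitely many cyclotomic series in $n-1$ variables. Every coefficient of $f$ is a coefficient of some $\pi(X_n^mf)$. It therefore lies in the span of the coefficients of those generators.
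\end{proof}

\subsection{Hypergeometric sums}

We now consider functions $\Z^n\to\Lambda_v$. For $d\ge1$, we extend both $(v^d;v^d)_m$ and its reciprocal by zero to $m<0$.

\begin{lemma}\label{lem:closure}
Cyclotomic functions are closed under linear combinations, pointwise products and integral affine substitutions. They are also closed under summation over one variable, provided each of the sums is finite. The functions
\[
(\pm1)^m,\qquad v^{\pm m(m-1)/2},\qquad\delta_{m,0},\qquad 1/(v^d;v^d)_m,\qquad(v^d;v^d)_m
\]
are cyclotomic.
\end{lemma}

\begin{proof}
The listed functions are annihilated, in order, by
\[
Y\mp1,\quad Y-X^{\pm1},\quad X-1,\quad1-X^d-Y^{-1},\quad(X-1)(1-Y^{-1}+X^dY^{-1}).
\]
Each factor has coefficients $\pm1$ and two or three affinely independent exponents. Let $w\ne0$. The part of lowest $w$-degree of each operator is a unit monomial times a product of binomials $1\pm v^lz^{u'}$, where $u'\ne0$ is proportional to $w$. If no binomial occurs, then \eqref{eq:cyc} holds with $b=1$. Otherwise $L_w$ has rank one, and the monomials $z^a$ with $a\in L_w$ span a commutative ring of degree zero. For $0\ne u\in L_w$, each binomial divides some $(z^u)^k-v^{l'}$ in this ring. This gives \eqref{eq:cyc}.

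Linear combinations are covered by Lemma \ref{lem:system}. Summation over $m_n$ and restriction to $m_n=0$ are covered by Lemma \ref{lem:reduction}. Translations are given by elements of $\A_n$, and unimodular substitutions act on $L$ by symplectic automorphisms.

Next consider an external product $f_1(m)f_2(m')$. Write $w=(w_1,w_2)$ and $u=(u_1,u_2)$, so that $u_i\in L_{w_i}$. Suppose $\langle w_i,u_i\rangle>0$ for some $i$. Since $b(0)$ is a unit, \eqref{eq:cyc} gives $f_i\in\A^{w_i>0}f_i$, and $b=1$ works for the product. Otherwise both pairings vanish, and we apply (B2) with $S=z^{u_1}$ and $T=z^{u_2}$.

An affine substitution is the composite of an external product with $1$, a unimodular substitution, a translation and restrictions. A pointwise product is an affine substitution in an external product.
\end{proof}

It follows that $v^{p(m)}$ is cyclotomic for every integer-valued polynomial $p$ of degree at most two. Indeed, $p$ is an integral combination of expressions $\binom{\ell(m)}2$ with $\ell$ an integral affine form. The indicator function of $m\ge0$ is cyclotomic, being the product of the last two functions in the lemma. So is $\qb at_i$, which is the sum of two products of such factors, one supported on $a\ge0$ and one on $a<0$.

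\subsection{The colored invariants}

Write $|\lambda|=\sum_i\lambda_i$. Garoufalidis and L\^e \cite{GL05} proved that $J_K$ is $q$-holonomic for simple $\g\ne G_2$. We use only rank one formulas, so the following argument covers all types.

\begin{proposition}\label{prop:J}
The function $J_K\colon\Z^r\to\Lambda_v$ is cyclotomic and $q$-holonomic. There is a constant $C$ such that $|J_K(\lambda;e^h)|\le C^{|\lambda|}$ whenever all $\lambda_i\ge1$ and $h\in\mathbb C$ satisfies $|h|\le1/|\lambda|$.
\end{proposition}

\begin{proof}
A \emph{word} is a product of divided powers of generators $E_i$ and $F_i$, in which the sequence of generators is fixed and the exponents vary. Call a function \emph{elementary} if it is a product of factors $(-1)^\ell$, $\delta_{\ell,0}$, $(q_i;q_i)_\ell$ and $v^p$. Here $\ell$ is an integral affine form and $p$ is an integer-valued polynomial of degree at most two.

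Let $1_\mu$ be the projection of $V$ onto its weight space of weight $\mu$. Consider operators on $V^{\otimes n}$ of the form
\begin{equation}\label{eq:regular}
\sum_{a,\mu^1,\dots,\mu^n}c(a,\mu^1,\dots,\mu^n)\;\sigma\circ\bigl(\mathbf w_1(a)1_{\mu^1}\otimes\dots\otimes\mathbf w_n(a)1_{\mu^n}\bigr).
\end{equation}
Here $\sigma$ is a fixed permutation and $c$ is elementary. The $\mathbf w_k$ are words whose exponents are coordinates of $a$, and every coordinate occurs. None of these data depends on $\lambda$.

A word shifts weights by a linear function of $a$, so this class of operators is closed under composition. It contains the flips, the Cartan factors, and the operators \eqref{eq:T} and \eqref{eq:Theta}. By \eqref{eq:factor} it contains the action of every braid, with the factors $K_{2\rho}^{\pm1}$ inserted.

If the braid closes to a knot, then $\sigma$ is an $n$-cycle. For any endomorphisms $A_k$ of $V$ we then have
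\[
\operatorname{Tr}_{2,\dots,n}\bigl(\sigma\circ(A_1\otimes\dots\otimes A_n)\bigr)=A_{\sigma^{n-1}(1)}\cdots A_{\sigma(1)}A_1.
\]
Apply this to \eqref{eq:regular} and evaluate on the highest weight vector $\eta$. Each $\mu^k$ is forced to be an integral affine function of $(a,\lambda)$. Including the twist, we find
\begin{equation}\label{eq:Jsum}
J_K(\lambda)=\sum_ac'(a,\lambda)\,\Gamma_{\mathbf w}(a,\lambda).
\end{equation}
Here $c'$ is elementary, $\mathbf w$ is a single word, and $\Gamma_{\mathbf w}(a,\lambda)$ is the coefficient of $\eta$ in $\mathbf w(a)\eta$. We set $\Gamma_{\mathbf w}=0$ unless all $\lambda_i\ge1$. The generators are nilpotent on $V$ of order $O(|\lambda|)$, so only exponents $0\le a_s\le C|\lambda|$ contribute.

We claim that $\Gamma_{\mathbf w}$ is cyclotomic for every word. By Lemma \ref{lem:closure} we may take the exponents to be independent. We induct on the number of pairs in which an $E$ stands to the left of an $F$. If there are none, $\Gamma_{\mathbf w}$ is $\prod_s\delta_{a_s,0}$ times the indicator function of $\lambda_1,\dots,\lambda_r\ge1$. Otherwise there is an adjacent pair $E_i^{(a)}F_j^{(b)}$. If $i\ne j$, we interchange the two factors. If $i=j$, we apply \eqref{eq:EF}, in which $\mu_i$ is an affine function of $\lambda$ and of the exponents to the right. Either step lowers the number of pairs, and Lemma \ref{lem:closure} proves the claim. By \eqref{eq:Jsum}, $J_K$ is cyclotomic.

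The functions in Lemma \ref{lem:closure} are $q$-holonomic, and $q$-holonomic functions are closed under the same operations \cite{WZ,GL16}. So $J_K$ is $q$-holonomic.

Finally, unfolding the induction writes $J_K(\lambda)$ as a sum of polynomially many products, each with a bounded number of factors. Each factor is a sign, a power of $v$ with exponent $O(|\lambda|^2)$, or a Pochhammer symbol or Gaussian binomial with entries $O(|\lambda|)$. Thus $J_K(\lambda)$ is a Laurent polynomial in $v$ with exponents $O(|\lambda|^2)$, and the absolute values of its coefficients sum to at most $C^{|\lambda|}$. The bound follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:finite}}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:transfer}, every element of $\A_r$ that annihilates $J_K$ annihilates $Z_K^\g$. So $Z_K^\g$ is cyclotomic, by Proposition \ref{prop:J}. By Proposition \ref{prop:span}, the $c_\beta$ span a finitely generated $\Lambda_v$-module. Since $\Lambda_v$ is finite over the Noetherian ring $\Lambda$, the $\Lambda$-submodule $\M_K^\g$ is finitely generated. It is torsion-free because it lies in $\Q((h))$.

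It remains to recall why $\Lambda$ is a principal ideal domain. Every maximal ideal of $\Z[q]$ has finite residue field, so it contains $q$ or some $1-q^n$. Hence $\Lambda$ is a unique factorization domain of dimension one, and such a ring is principal.
\end{proof}

A series $c=\sum a_jh^j$ is \emph{Gevrey} if $|a_j|\le C^{j+1}j!$ for $j\ge0$. A function $f$ has the \emph{Gevrey expansion} $c$ if, for each $\vartheta<\pi/2$, there is $C$ such that
\[
\Bigl|f(e^h)-\sum_{j<n}a_jh^j\Bigr|\le C^{n+1}n!\,|h|^n\qquad\bigl(n\ge0,\ |\arg(-h)|\le\vartheta,\ 0<|h|\le1/C\bigr).
\]
We use the following standard facts \cite[Chapters 1 and 2]{LR}. Gevrey series and Gevrey expansions are preserved by sums, by multiplication by functions meromorphic at $h=0$, and by analytic changes of variable, with the corresponding change of sector. A function has Gevrey expansion $0$ exactly when it is $O(e^{-\epsilon/|h|})$ in each sector, for some $\epsilon>0$. If $\sum_{j\geq0} a_j\tau^j$ is Gevrey and $\delta>0$ is small, then the \emph{truncated Borel sum}
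\begin{equation}\label{eq:borel}
\frac1\tau\int_0^\delta e^{-s/\tau}\sum_{j\ge0}\frac{a_js^j}{j!}\,ds
\end{equation}
has this series as its Gevrey expansion in the sectors $|\arg\tau|\le\vartheta<\pi/2$.

Gevrey bounds for other quantum invariants were proved in \cite{GL08}. We need them for the expansion at $x=\infty$.

\begin{lemma}\label{lem:gevrey}
Every $c_\beta(h)$ is Gevrey.
\end{lemma}

\begin{proof}
\emph{A bound near $\xi=1$.} Write $R_j(e^{t/D})=\sum_ka_{j,k}t^k$, with $k$ a multi-index. The coefficient of $h^m$ in $J_K(\lambda;e^h)$ is $p_m(\lambda)=\sum_{j+|k|=m}a_{j,k}\lambda^k$. Let $m\ge1$. Proposition \ref{prop:J} and Cauchy's estimate on the circle $|h|=1/(r(m+1))$ give
\[
|p_m(\lambda)|\le C^mm^m\qquad\text{for }\lambda\in\{1,\dots,m+1\}^r.
\]
In one variable, the coefficient of $\lambda^k$ in a Lagrange polynomial for the nodes $1,\dots,m+1$ is at most $4^m(m+1)^{m-k}/m!\le C^mm^{-k}$ in absolute value. Interpolating in each variable gives
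\[
|a_{j,k}|\le C^mm^{m-|k|}=C^mm^j\le(eC)^{j+|k|}j!.
\]
Hence $|R_j|\le C^{j+1}j!$ on a fixed polydisc about $\xi=(1,\dots,1)$.

\emph{A bound on degrees.} Fix $i$ and put $\theta=\xi_i\partial_{\xi_i}$. A $q$-holonomic function satisfies a recursion in each variable separately \cite{GL16}. So, by Lemma \ref{lem:transfer}, $\sum R_jh^j$ is annihilated by a nonzero operator $\sum_kA_k(\xi,v)Y_i^k$ with polynomial coefficients. Substitute $v=e^{h/D}$ and $Y_i=e^{h\theta/D}$. The result is nonzero, since $\sum_kA_k(\xi,v)v^{ks}\ne0$ for large integers $s$. After division by a power of $h$ it has the form $\sum_{m\ge0}h^m\mathcal D_m$ with $\mathcal D_0\ne0$. The $\mathcal D_m$ are polynomials in $\xi$ and $\theta$, whose degree in $\xi_i$ is at most some $M$ independent of $m$. Thus
\[
\mathcal D_0R_j=-\sum_{m=1}^j\mathcal D_mR_{j-m}.
\]
Let $o_j$ be the order of $R_j\neq0$ at $\xi_i=0$. Either $o_j$ is one of the finitely many roots of the indicial polynomial of $\mathcal D_0$, or $o_j+M\ge\min_{j'<j}o_{j'}$. Therefore $o_j\ge-C(j+1)$. The same argument applies at $\xi_i=\infty$. So all exponents of the Laurent polynomial $\Delta_\g^{2j+1}R_j$ are $O(j+1)$.

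\emph{Conclusion.} Multiply this Laurent polynomial by a monomial to make it a polynomial of degree $O(j+1)$, and expand in powers of $\xi_i-1$. By Cauchy's estimates and the first step, $|\Delta_\g^{2j+1}R_j|\le C^{j+1}j!$ on any given compact subset of $(\mathbb C^\times)^r$. Up to a monomial, $\Delta_\g$ is a polynomial in the $x^{-\alpha_i}$ with nonzero constant term. So it has no zeros in a region $0<|x^{-\alpha_i}|\le\epsilon$. Cauchy's formula on the torus $|x^{-\alpha_i}|=\epsilon$ now bounds the coefficient of $x^\beta$ in $R_j$ by $C^{j+1}j!$, with $C$ depending on $\beta$.
\end{proof}

The last lemma says that integer coefficients suffice to approximate a single series with exponential accuracy near $q=1$. For a result of this kind with coefficients $\pm1$, see \cite{Gun}.

\begin{lemma}\label{lem:round}
Every Gevrey series $\varphi\in\Q[[h]]$ is the Gevrey expansion of some $\Phi\in\Z[[q]]$ that converges for $|q|<1$.
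\end{lemma}

\begin{proof}
Rewrite $\varphi$ as a Gevrey series in $\tau=1-e^h$. Let $g(q)$ be its truncated Borel sum \eqref{eq:borel} at $\tau=1-q$. Then $g$ is holomorphic in the unit disc, has real Taylor coefficients, and has Gevrey expansion $\varphi$. Define real numbers $\gamma_n$ and the series $\Phi$ by
\[
\frac{g(q)}{(q;q)_\infty}=\sum_{n\ge0}\gamma_nq^n,\qquad\Phi(q)=(q;q)_\infty\sum_{n\ge0}\lfloor\gamma_n\rfloor q^n.
\]
Then $\Phi\in\Z[[q]]$ converges in the disc, and $|\Phi-g|\le|(q;q)_\infty|/(1-|q|)$. For $q=e^{-t}$, the modular transformation of the eta function gives $(q;q)_\infty\sim\sqrt{2\pi/t}\,e^{-\pi^2/6t}$ as $t\to0$ with $|\arg t|\le\vartheta$. So $\Phi-g$ is exponentially small in each sector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:finite}, choose a $\Lambda$-basis $\varphi_1,\dots,\varphi_d$ of $\M_K^\g$. Since $1-q$ is a unit, we may assume $\varphi_k\in\Q[[h]]$. Each $\varphi_k$ is a $\Lambda$-combination of the $c_\beta$, so it is Gevrey by Lemma \ref{lem:gevrey}. There are unique series $G_k$ with coefficients in $\Lambda$ such that
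\[
Z_K^\g=\sum_{k=1}^d\varphi_k(h)\,G_k(x,e^h).
\]
Let $\Phi_k$ be the series that Lemma \ref{lem:round} associates with $\varphi_k$. If $\M_K^\g\subset\Lambda$, then $d=1$, and we instead take $\varphi_1\in\Z[q]$ and $\Phi_1=\varphi_1$. Define
\[
F_K^\g(x,q)=\sum_{k=1}^d\Phi_k(q)\,G_k(x,q).
\]

Elements of $\Lambda$ lie in $\Z((q))$, are holomorphic for $0<|q|<1$, and are meromorphic at $h=0$. This proves integrality, convergence, (1) and (3).

For (2), let $A$ be an operator, with denominators cleared. Each $AG_k$ has coefficients in $\Lambda$. The $\varphi_k$ are linearly independent over $\Lambda$, and so are the $\Phi_k$, since their expansions are. Hence
\[
AZ_K^\g=0\iff AG_1=\dots=AG_d=0\iff AF_K^\g=0,
\]
and Lemma \ref{lem:transfer} gives (2).

The first assertion of (4) holds by our choice of $\Phi_1$. For $\fsl_3$ and a positive braid knot, \cite[Theorem 1.1]{GS} states that the $c_\beta$ are the expansions of the Laurent polynomial coefficients of their series. This gives the second assertion.
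\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The knot \texorpdfstring{$5_2$}{5\_2}}

Take $\g=\fsl_2$ and $x=x^{\alpha_1}$, and let $K$ be the knot $5_2$ with Jones polynomial $q-q^2+2q^3-q^4+q^5-q^6$. Define the Euler numbers by $1/\cosh y=\sum_n\mathrm E_{2n}y^{2n}/(2n)!$, and put
\[
H=\frac12e^{-h/8}\sum_{n\ge0}\frac{\mathrm E_{2n}}{n!}\Bigl(\frac h8\Bigr)^n.
\]
This series diverges, since $|\mathrm E_{2n}|\sim2(2n)!(2/\pi)^{2n+1}$.

\begin{proposition}
We have $\M_K^{\fsl_2}=\Lambda\oplus\Lambda H$, and the coefficient of $x^{-1}$ in $Z_K^{\fsl_2}$ is $q^{-1}H$. This coefficient is not the expansion of a rational function of $q$. No element of $\Z((q))$ converging for $0<|q|<1$ is its Borel sum in the classical sense, that is, in a sector of opening greater than $\pi$ about the negative $h$-axis.
\end{proposition}

\begin{proof}
The computation uses the idea of Park's inverted Habiro series \cite{Park21}. Write $\binom ks_q=\prod_{i=1}^s(1-q^{k-i+1})/(1-q^i)$. Masbaum's formula \cite{Mas} for the $n$-dimensional color reads, with $x=q^n$,
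\[
J_K=\sum_{k\ge0}q^kH_k\,(qx;q)_k(q/x;q)_k,\qquad H_k=\sum_{s\ge0}q^{s(s+1)}\binom ks_q.
\]
For all $k\in\Z$ and $s\ge0$, the coefficient of $h^j$ in $q^{s(s+1)}\binom ks_q$ is $\binom ks\,p_j(k,s)$ for a polynomial $p_j$. So the coefficient of $h^j$ in $H_k$ is $p_j(k,z\partial_z)(1+z)^k|_{z=1}$, which is $2^k$ times a polynomial in $k$. We use this formula to define $H_k\in\Q[[h]]$ for $k<0$, and here we extend $(a;q)_k$ by $(a;q)_{-k}=1/(aq^{-k};q)_k$.

For all $k\in\Z$, the coefficient of $h^j$ in the $k$th summand of $J_K$ is then $\varrho^k$ times a polynomial in $k$ over $\Q(x)$, where $\varrho=2(1-x)(1-x^{-1})$. The sum over $k\ge0$ converges near $x=1$ to $R_j$. The sum over $k<0$ converges near $x=\infty$ to $-R_j$. Hence
\[
Z_K^{\fsl_2}=-\sum_{k\ge1}\frac{q^{-k}H_{-k}}{(x;q^{-1})_k(x^{-1};q^{-1})_k}.
\]
The $k$th term is $H_{-k}$ times a series over $\Lambda$ that starts with a unit times $x^{-k}$. So the $H_{-k}$ span $\M_K^{\fsl_2}$, and the coefficient of $x^{-1}$ is $q^{-1}H_{-1}$. Since $\binom{-1}s_q=(-1)^sq^{-s(s+1)/2}$, the series $H_{-1}$ is the Abel sum of $\sum_s(-1)^se^{hs(s+1)/2}$, taken order by order in $h$. The Abel sum of $\sum_s(-1)^s(2s+1)^{2n}$ is $\mathrm E_{2n}/2$, so $H_{-1}=H$.

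Put $H'_k=\sum_sq^{s(s+2)}\binom ks_q$, extended to $k<0$ in the same way. The two $q$-Pascal rules give
\[
H_{k+1}=H_k+q^{k+2}H'_k,\qquad H'_{k+1}=(1-q^{k+1})H'_k+q^{k+1}H_{k+1}.
\]
These identities extend to all $k\in\Z$. For $k\le-2$ they are invertible over $\Lambda$, and for $k=-1$ the first gives $1=H_{-1}+qH'_{-1}$. So the $H_{-k}$ span $\Lambda+\Lambda H$. The sum is direct because $H$ diverges.

Finally, a classical Borel sum would continue analytically across the unit circle near $q=1$. By the P\'olya--Carlson theorem \cite{Car}, an integer series with this property is rational. Its expansion in $h$ would then converge, a contradiction.
\end{proof}

Thus $d=2$ for this knot. Laurent polynomial coefficients are impossible, and Theorem \ref{thm:main}(1) cannot be upgraded to equality with a classical Borel sum. The natural resummation of $H$ is the partial theta function $\sum_s(-1)^sq^{s(s+1)/2}$, which also appears in Park's computation for this knot \cite{ParkLarge}.

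\subsection{Comparison with previous work}\label{sec:comparison}

In \cite{GS} the variables $x,y$ record the highest weight, while ours record its shift by $\rho$. So our $x^{\alpha_1},x^{\alpha_2}$ are their $qx,qy$, and Theorem \ref{thm:main}(4) is meant with this substitution.

To reach the normalization of \cite{Park20}, let $\mathfrak d=\prod_{\alpha>0}(x^{\alpha/2}-x^{-\alpha/2})$ and set
\[
F_K^{\g,\mathrm{bal}}=\frac{\mathfrak d}{|W|}\sum_{\sigma\in W}\sigma(F_K^\g).
\]
This series is antisymmetric and supported on $Q+\rho$. So it has the form
\[
\frac1{|W|}\sum_{\substack{\beta\in Q+\rho\\ \beta\text{ dominant}}}\tilde f_\beta(q)\sum_{\sigma\in W}(-1)^{\ell(\sigma)}x^{\sigma\beta},\qquad\tilde f_\beta\in\Z((q)).
\]
The $R_j$ are $W$-invariant, so $\sigma(Z_K^\g)$ is their expansion in another chamber. The asymptotic expansion of $F_K^{\g,\mathrm{bal}}$ is therefore $\mathfrak d$ times the average of the expansions of \eqref{eq:MMR} over all chambers, as in Park's principal value convention.

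By Lemma \ref{lem:transfer} and the proof of Theorem \ref{thm:main}(2), each $\sigma(F_K^\g)$ satisfies all recursions of $J_K$. Suppose an operator $A$ over $\Q(q^{1/2})$ annihilates $\mathfrak dJ_K$. Write $x^{-\rho}A\mathfrak d=A_0+q^{1/2}A_1$ with $A_0,A_1$ defined over $\Q(q)$. Both annihilate $J_K$, because $J_K$ takes values in $\Q(q)$. Hence $A$ annihilates $F_K^{\g,\mathrm{bal}}$. This is Conjecture \ref{conj} in its original normalization.

\section{Remarks on symmetric colors and uniqueness}\label{sec:remarks}

The proof also applies on a face of the Weyl chamber. Fix $\lambda_i=1$ for some of the indices $i$. By Lemma \ref{lem:closure}, Proposition \ref{prop:J} remains true for the restricted function. Substitute $x^{\alpha_i}=q_i$ for those indices in \eqref{eq:MMR} and expand again in $h$. The coefficient of $h^j$ is a rational function whose denominator divides the $(3j+1)$st power of the restriction of $\Delta_\g$ to $x^{\alpha_i}=1$. That restriction is again a monomial times a polynomial with nonzero constant term, because $\Delta_K(1)=1$. Nothing more was used in Section \ref{sec:construction}, so both theorems hold on the face. In particular, they give a series for the symmetric colors of $\fsl_N$, as studied in \cite{Gruen}, for every knot.

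No series is singled out by Conjecture \ref{conj} alone. If $F_K^\g$ satisfies (1)--(3), then so does $\bigl(1+(q;q)_\infty\bigr)F_K^\g$. Theorem \ref{thm:finite} reduces the search for a preferred series to the resummation of $d$ power series in $h$. We do not know a geometric rule that selects these for every knot. We make no claim about surgery formulas, or about the behavior of our series at roots of unity other than $1$.

\end{document}
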